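\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\H{{\mathcal H}}
\def\Y{{\mathcal Y}}
\def\tor{{\mathbf t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of automatic convergence on tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pollack's theorem that formal modular forms on tube domains converge. Cuspidal and non-cuspidal forms are treated together. The proof consists of Hecke's bound for Jacobi forms, made uniform in the index, followed by a maximum argument.
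\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper gives a short proof of the \emph{automatic convergence} theorem of Pollack \cite[Theorem 1.4]{Pol26}: a formal Fourier series with the symmetries of a holomorphic modular form on a tube domain is a modular form. We start by recalling the precise statement.

\subsection{Holomorphic automorphic forms}
Let $J$ be one of the following Jordan algebras over $\Q$, of rank $r\geq 2$:
\begin{enumerate}
\item the rank two algebra attached to the sum of a hyperbolic plane $\Q e_{11}\oplus\Q e_{22}$ and a nonzero negative-definite quadratic space;
\item the Hermitian $r\times r$ matrices over $\Q$, an imaginary quadratic field, or a definite quaternion algebra;
\item the Hermitian $3\times 3$ matrices over the definite octonions.
\end{enumerate}
(The condition $r\geq 2$ is implicit in \cite{Pol26}; in rank one the theorem is false.) The unit of $J$ is the sum $1_J=e_{11}+\cdots+e_{rr}$ of the diagonal idempotents, and we put $e=e_{11}$. We identify $J$ with its dual by the trace form $(\,,\,)$.

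Let $G$ be a connected semisimple $\Q$-group whose Lie algebra is the Kantor--Koecher--Tits algebra of $J$. To include $U(r,r)$, we also allow a central torus that is compact over $\R$. As in \cite{Pol26}, $G(\R)$ is assumed connected. It acts on the tube domain $\H_J=\{v+iY: v,Y\in J(\R),\ Y>0\}$. Let $P=N_PM_P$ be the Siegel parabolic subgroup, $n:J\to N_P$ the usual isomorphism, and $j:G(\R)\times\H_J\to M_P(\C)$ the factor of automorphy. The group $M_P$ acts on $J$ by conjugation, and on the right by $(T\cdot h,Y)=(T,h\cdot Y)$. Let $Q=N_QM_Q$ be the parabolic subgroup stabilizing the line through $e\in\mathrm{Lie}(N_P)$. It acts on that line by a character $\nu$, whose kernel is the Jacobi group $Q'$. Put $R=P\cap Q$ and $R'=P\cap Q'$.

Fix a finite-dimensional algebraic representation $(\rho,V_\rho)$ of $M_P(\C)$, a compact open subgroup $U\subseteq G(\A_f)$, and the character $\psi$ of $\Q\backslash\A$ with $\psi_\infty(z)=e^{2\pi iz}$. A $V_\rho$-valued function $\varphi$ is \emph{holomorphic of weight $\rho$} if, for each $x\in G(\A_f)$ in its domain, $\rho(j(g,i1_J))\varphi(xg)$ is a holomorphic function of $g\cdot i1_J$, where $g\in G(\R)$. The right $U$-invariant automorphic forms on $G$ with this property make up the space $M_\rho(U)$. Each has a Fourier expansion $\varphi=\sum_{T\in J(\Q),\,T\geq0}W_T$, where
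\begin{equation}\label{eqn:W}
W_T(xg)=\rho(j(g,i1_J))^{-1}a_T(x)\,e^{2\pi i(T,\,g\cdot i1_J)}\qquad(x\in G(\A_f),\ g\in G(\R)).
\end{equation}
The part of this sum with $(T,e)=m$ is a \emph{Jacobi form of index $m$}. This means a smooth function of moderate growth that is holomorphic of weight $\rho$, is left $Q'(\Q)$-invariant and right $U$-invariant, and is multiplied by $\psi(mz)$ under left translation by $n(ze)$, $z\in\A$.

\subsection{Formal modular forms}
Rational points act on subsets of $G(\A_f)$ through $\gamma\mapsto\gamma_f$.

\begin{definition}[{\cite[Definition 1.3]{Pol26}}]\label{def:formal}
Let $X\subseteq G(\A_f)$ satisfy $XU=X$ and $G(\Q)X=G(\A_f)$. The space $M^f_\rho(X,U)$ of \emph{formal modular forms} consists of the families of right $U$-invariant functions $a_T:X\to V_\rho$, indexed by $T\in J(\Q)$ and vanishing unless $T\geq0$, with the following two symmetries.
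\begin{itemize}
\item[(P)] For $v\in J(\A_f)$ and $\gamma\in M_P(\Q)$, one has $a_T(n(v)\gamma_fx)=\psi((T,v))\rho(\gamma)a_{T\cdot\gamma}(x)$ whenever $x$ and $n(v)\gamma_fx$ both lie in $X$.
\item[(Q)] For each $m\in\Q$, the series $\sum_{(T,e)=m}W_T$ defined by \eqref{eqn:W} is the Fourier expansion on $X\times G(\R)$ of a Jacobi form $\eta_m$ of index $m$ on $Q'(\A_f)X\times G(\R)$.
\end{itemize}
\end{definition}

\begin{theorem}[Pollack]\label{thm:main}
Assume that $X\subseteq G(\A_f)$ satisfies
\begin{enumerate}
\item $XU=X$;
\item $P(\Q)X=G(\A_f)=Q(\Q)X$;
\item $Q'(\Q)X\subseteq N_P(\A_f)R'(\Q)X$.
\end{enumerate}
Then taking Fourier coefficients gives a linear isomorphism $M_\rho(U)\to M_\rho^f(X,U)$.
\end{theorem}

\subsection{Related work}
Automatic convergence was first proved for $\Sp_4$, in \cite{Aok00,IPY13} and then \cite{Bru15,Rau15}. Bruinier and Raum \cite{BR15} treated $\Sp_{2r}$ by showing that formal series are algebraic over the ring of modular forms. That method was extended to unitary groups by Xia \cite{Xia21} and, over all CM fields, by Raum \cite{Rau26}. See \cite{BR24,Flo24} for geometric approaches.

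The closest work to ours is that of Pollack \cite{Pol24a,Pol24b,Pol26}, who estimates the Fourier coefficients directly. To our knowledge, \cite{Pol26} contains the only earlier proof of Theorem \ref{thm:main}. We keep his plan, which is to lower the index by (P) and reduction theory, and then to use (Q) to estimate a Jacobi form with polynomial loss in the index. He proves a quantitative Sturm bound for Jacobi cusp forms by separating the Fourier series into a head and a tail, and feeds it into an induction over doubly exponential ranges of $\det(T)$. This settles the cuspidal case. The general case is then obtained by multiplying by cusp forms and applying the theorem of Baily--Borel and the Koecher principle.

The proof below needs no Sturm bound, no tail estimate, no such induction, and no reduction to cusp forms. Apart from structure theory, it quotes only the existence of Siegel sets. Among its ingredients, Lemma \ref{lem:extend} rearranges the formal argument that ends the proof of \cite[Theorem 5.1]{Pol26}, and Propositions \ref{prop:P} and \ref{prop:Q} are variants, with norm bounds, of the reduction statements in \cite[section 3]{Pol26}. The estimate in section \ref{sec:hecke} is Hecke's classical one. Bounding a maximum by a fraction of itself is an old device, familiar from the finite-dimensionality of spaces of Siegel modular forms, and Pollack uses it for a single Jacobi form. What is new is to apply it once, across all the indices, and to measure $T$ by $\det(1_J+T)$, so that singular $T$ need no separate treatment.

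\subsection{Proof idea}
Take $G=\Sp_{2r}$ and level one, and put $\delta(T)=\det(1_J+T)$. We measure the $m$th Fourier--Jacobi coefficient by the supremum $\mu_m$ of
\[
\sum_{(S,e)=m}\|a_S\|\,e^{-2\pi(S,Y)}
\]
over the $Y$ with $0<Y\leq 1_J$ and $\det(Y)=c/(1+m)$, for a small constant $c$. Hecke's argument gives $\|a_T\|\ll\delta(T)^\kappa\mu_{(T,e)}$, with constants independent of the index. By Hermite's inequality, $T$ is equivalent to a matrix of index $\ll\delta(T)^{1/r}$.

The terms that matter in $\mu_m$ have $\delta(S)\ll 1+m$. Thus, if the sequence $\mu$ is bounded by $B(1+k)^A$ at all indices $k\leq m$, then in fact $\mu_m\ll B(1+m)^{A/r+O(1)}$. For large $A$ this is an improvement, since $r\geq2$. So $\mu_m/(1+m)^A$ cannot reach a new maximum at a large index, and $\mu_m$ grows polynomially.

\subsection{Outline of paper}
Section \ref{sec:prelim} fixes notation and extends the symmetries (P) and (Q) to all of $G(\A)$. Section \ref{sec:reduction} contains the reduction theory, and section \ref{sec:hecke} the Hecke bound. Theorem \ref{thm:main} is proved in section \ref{sec:conv}.

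\section{Tube domains and formal modular forms}\label{sec:prelim}
This section collects the elementary facts we use. Throughout, $\kappa$ is a positive exponent that depends only on $G$ and $\rho$ and may increase from one occurrence to the next. Implied constants may depend on $G$, $\rho$, $U$ and the compact sets we fix, but never on $T$, $S$, $m$ or $Y$.

\subsection{The Jordan algebra}
Our reference is \cite[Chapters III and IV]{FK94}. One has $(S,Y)\geq0$ when $S,Y\geq0$. The group $M_P(\R)$ preserves the order on $J(\R)$, and $\det(h\cdot Y)=\chi(h)\det(Y)$ for a rational character $\chi$ of $M_P$. The stabilizer $K_M$ of $1_J$ in $M_P(\R)$ is compact and preserves the trace form. By the spectral theorem, every $T\geq0$ equals $k\cdot\sum_l\tau_le_{ll}$ with $k\in K_M$ and $\tau_l\geq0$. We set
\[
\delta(T)=\det(1_J+T)=\prod_l(1+\tau_l),\qquad\text{so that}\qquad 1+\tr(T)\leq\delta(T)\leq(1+\tr(T))^r.
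\]
Let $d=\dim J$.

\begin{lemma}\label{lem:sum}
Fix $b\geq0$ and a lattice $\Lambda'\subseteq J(\R)$. For $0<Y\leq1_J$,
\[
\sum_{S\in\Lambda',\,S\geq0}\delta(S)^b\,e^{-2\pi(S,Y)}\ll_{b,\Lambda'}\det(Y)^{-(b+d+1)}.
\]
\end{lemma}
\begin{proof}
The image of $1_J+S$ under the quadratic representation of $Y^{1/2}$ is positive-definite, with determinant $\delta(S)\det(Y)$ and trace $(1_J+S,Y)\leq r+(S,Y)$. The AM--GM inequality gives
\[
\delta(S)\det(Y)\leq(1+(S,Y))^r.
\]
Hence $\delta(S)^{b+d+1}e^{-2\pi(S,Y)}\ll_b\det(Y)^{-(b+d+1)}$. The sum $\sum_S\delta(S)^{-d-1}$ converges, because $\delta(S)\geq1+(S,S)^{1/2}$.
\end{proof}

\subsection{The action on the tube domain}\label{subsec:action}
Let $D\subseteq M_P$ be the diagonal maximal $\Q$-split torus of $G$. The elements of $D(\R)^0$ are written $\tor(y_1,\dots,y_r)$, with $y_l>0$, where this element multiplies $e_{ll}$ by $y_l$. Its image under $\chi$ is $y_1\cdots y_r$. The roots of $D$ form a system of type $C_r$, in which $2\epsilon_l$ is the root on $e_{ll}$. The roots in $N_P$ are the $\epsilon_k+\epsilon_l$, those in $M_P$ are the $\epsilon_k-\epsilon_l$, those in $N_Q$ are $2\epsilon_1$ and $\epsilon_1\pm\epsilon_l$ with $l\geq2$, and those in $M_Q$ are the ones not involving $\epsilon_1$. Writing $H$ for the derived group of $M_Q$, we therefore have
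\[
N_Q\subseteq P,\qquad N_P\subseteq N_QH\subseteq Q'.
\]
Moreover $\tor(y,1,\dots,1)$ centralizes $H$, and the $\tor(1,y_2,\dots,y_r)$ form the real identity component of a maximal split torus of $H$.

We need two consequences of the Bruhat decomposition \cite[\S21]{Bor91}. First, $Q(\Q)$ is generated by $Z_G(D)(\Q)\subseteq R(\Q)$ and by unipotent elements, which lie in $Q'=\ker\nu$. So $Q(\Q)=R(\Q)Q'(\Q)$. Second, $P(\Q)$ is a maximal subgroup of $G(\Q)$. It does not contain $Q'(\Q)$, as $r\geq2$, so $P(\Q)$ and $Q'(\Q)$ generate $G(\Q)$.

Fix a norm on $V_\rho$ and a $\Q$-embedding $G\subseteq\SL_\ell$ in which $D$ is diagonal. Let $\|g\|$ be the operator norm of $g\in G(\R)$. A regular function on $G$, or on a closed subgroup, is $\ll\|g\|^\kappa$ on real points; this applies in particular to the entries of $g^{-1}$. For $p=n(v)h\in P(\R)$, write $\bar p=h$. Then $p\cdot Z=\bar p\cdot Z+v$ and $j(p,Z)=\bar p$. Since $G(\R)=P(\R)K$, where $K$ is the compact stabilizer of $i1_J$, it follows that
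\begin{equation}\label{eqn:poly}
\|\rho(j(g,i1_J))^{\pm1}\|\ll\|g\|^\kappa,\qquad \im(g\cdot i1_J)\geq\varepsilon1_J\ \text{ for some }\varepsilon\gg\|g\|^{-\kappa}.
\end{equation}

\subsection{Fourier coefficients of formal modular forms}
From now on $X$ is as in Theorem \ref{thm:main}, and $(a_T)_T\in M_\rho^f(X,U)$ is fixed.

\begin{lemma}\label{lem:extend}
The $a_T$ extend to right $U$-invariant functions on $G(\A_f)$ that vanish unless $T\geq0$ and satisfy the identity in \textup{(P)} everywhere. For each $m$, the series $\varphi_m=\sum_{(T,e)=m}W_T$ converges absolutely and locally uniformly on $G(\A)$, and it is left $Q'(\Q)$-invariant.
\end{lemma}
\begin{proof}
The group $\Pi=N_P(\A_f)M_P(\Q)_f$ acts on families $(c_T)_T$ of vectors in $V_\rho$ by
\[
(n(v)\gamma_f\,c)_T=\psi((T,v))\rho(\gamma)c_{T\cdot\gamma}.
\]
Condition (P) says that $x\mapsto(a_T(x))_T$ is equivariant wherever it is defined. As $\Pi X=G(\A_f)$, this map has a unique equivariant extension, which proves the first claim. By \eqref{eqn:W},
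\begin{equation}\label{eqn:Pinv}
W_T(pg)=W_{T\cdot\bar p}(g)\qquad(p\in P(\Q),\ g\in G(\A)).
\end{equation}
In particular $\varphi_m(pg)=\varphi_{\nu(p)m}(g)$, term by term, for $p\in R(\Q)$.

Since $X$ is open and $N_P(\Q)$ is dense in $N_P(\A_f)$, we have $N_P(\A_f)X=N_P(\Q)X$. So hypothesis (3) says that $Q'(\Q)X=R'(\Q)X$, and then (2) gives $G(\A_f)=R(\Q)Q'(\Q)X=R(\Q)X$. With $\widetilde X=X\times G(\R)$, these identities read
\[
Q'(\Q)\widetilde X=R'(\Q)\widetilde X,\qquad G(\A)=R(\Q)\widetilde X.
\]
On $\widetilde X$, each $\varphi_m$ comes from the Fourier series of a holomorphic function on $\H_J$, so it converges absolutely and locally uniformly. By the second identity, the same holds on $G(\A)$.

The functions $\varphi_m$ and $\eta_m$ are left $R'(\Q)$-invariant and agree on $\widetilde X$. By the first identity they agree on $Q'(\Q)\widetilde X$. Hence $\varphi_m(qg)=\varphi_m(g)$ for all $m$, all $q\in Q'(\Q)$ and all $g\in\widetilde X$. For $p\in R(\Q)$, which normalizes $Q'(\Q)$, we conclude that
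\[
\varphi_m(qpg)=\varphi_{\nu(p)m}(p^{-1}qp\,g)=\varphi_{\nu(p)m}(g)=\varphi_m(pg).\qedhere
\]
\end{proof}

The set $X$ plays no further role.

\section{Reduction theory}\label{sec:reduction}
In this section we apply the existence of Siegel sets twice, once to $M_P$ and once to $H$.

\subsection{Siegel sets}
We use the following form of the theorem of Borel and Harish-Chandra; see \cite{God64} or \cite[I.2.1]{MW95}.

\begin{theorem}\label{thm:siegel}
Let $M$ be a connected reductive $\Q$-group, $D_M$ a maximal $\Q$-split torus, and $D_M^+\subseteq D_M(\R)^0$ a closed Weyl chamber. Then $M(\A)=M(\Q)D_M^+\Omega$ for some compact $\Omega\subseteq M(\A)$.
\end{theorem}

The usual statement has a compact subset of a minimal parabolic subgroup to the left of the torus. It can be moved to the right, because its conjugates by $t^{-1}$, $t\in D_M^+$, stay bounded.

For $M=M_P$ we take the chamber $y_1\geq\dots\geq y_r$. For $M=H$ we take the chamber $y_2\geq\dots\geq y_r\geq1$, with $y_1=1$. Call the compact sets $\Omega_P$ and $\Omega_H$. Also fix a compact $\Omega_N$ with $N_Q(\A)=N_Q(\Q)\Omega_N$. We may assume that all three contain $1$. A subscript $f$ denotes projection to $G(\A_f)$. The next lemma is standard; compare \cite[I.2.2]{MW95}.

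\begin{lemma}\label{lem:norm}
Let $M$ be $M_P$ or $H$, and write $h\in M(\A)$ as $\gamma t\omega$ according to Theorem \ref{thm:siegel}. If $h_f$ is confined to a compact set, then so is $\gamma_f$, and $\|t\|\ll\|h_\infty\|$.
\end{lemma}
\begin{proof}
We have $\gamma_f=h_f\omega_f^{-1}$. Thus the entries of $\gamma$ have bounded denominators, and each column of $\gamma$ has length $\gg1$. As $t$ is diagonal, $\|t\|\ll\|\gamma_\infty t\|=\|h_\infty\omega_\infty^{-1}\|\ll\|h_\infty\|$.
\end{proof}

\subsection{The two parabolic subgroups}
By the Iwasawa decomposition, $G(\A_f)=P(\A_f)K_0$ with $K_0$ compact. Define
\[
X_0=\Omega_{P,f}K_0U,\qquad X_1=\Omega_{N,f}\,\Omega_{H,f}X_0.
\]
These are finite unions of $U$-cosets, and $X_0\subseteq X_1$. The first proposition is Hermite's inequality, with a bound on the change of basis.

\begin{proposition}\label{prop:P}
For $x\in G(\A_f)$ and $T\geq0$, there is $\gamma\in M_P(\Q)$ with
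\[
x\in N_P(\A_f)\gamma_fX_0,\qquad\|\gamma_\infty\|\ll\delta(T)^\kappa,\qquad(T\cdot\gamma,e)\ll\delta(T)^{1/r}.
\]
The implied constants depend on the coset $xU$.
\end{proposition}
\begin{proof}
Choose $h_f\in M_P(\A_f)$ with $x\in N_P(\A_f)h_fK_0U$, depending only on $xU$. Write $T=k\cdot\sum_l\tau_le_{ll}$ with $k\in K_M$, and put $h_\infty=k\,\tor((1+\tau_1)^{-1},\dots,(1+\tau_r)^{-1})$. Then
\[
\|h_\infty\|\ll\delta(T)^\kappa,\qquad\chi(h_\infty)=\delta(T)^{-1},\qquad(T,h_\infty\cdot1_J)\leq r.
\]
Decompose $h_fh_\infty=\gamma t\omega$ with $t=\tor(y_1,\dots,y_r)$. The first claim follows from $h_f=\gamma_f\omega_f$. The second follows from $\gamma_\infty=h_\infty\omega_\infty^{-1}t^{-1}$ and Lemma \ref{lem:norm}.

Since $\gamma_f$ lies in a compact set, the product formula gives $|\chi(\gamma)|\asymp1$. Therefore $y_1^r\geq\chi(t)\gg\delta(T)^{-1}$. Finally $\omega_\infty\cdot1_J\geq c_0e$ for a constant $c_0>0$, so
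\[
r\geq(T\cdot\gamma,\,t\omega_\infty\cdot1_J)\geq c_0y_1(T\cdot\gamma,e).\qedhere
\]
\end{proof}

The second proposition says that the Jacobi group can enlarge the imaginary part of a point in every direction but one.

\begin{proposition}\label{prop:Q}
There is a constant $c\in(0,1]$ with the following property. Let $x\in X_1$ and $g=n(v)\tor(s,y,\dots,y)$, where $0<y\leq s\leq1$ and $v$ lies in a fixed compact subset of $J(\R)$. Then $xg=\gamma x'g'$ for some $\gamma\in Q'(\Q)$, $x'\in X_1$ and $g'\in G(\R)$ such that $\|g'\|\ll y^{-\kappa}$ and
\[
\im(g'\cdot i1_J)\geq Y\quad\text{for some $Y$ with }\ 0<Y\leq1_J,\ \ \det(Y)=cs.
\]
\end{proposition}
\begin{proof}
Write $x=x_1x_0$ with $x_1\in\Omega_{N,f}\Omega_{H,f}$ and $x_0\in X_0$. Put $t_s=\tor(s,1,\dots,1)$. Then $xg=zt_sx_0$, where
\[
z=x_1n(v)\tor(1,y,\dots,y)\in N_Q(\A)H(\A).
\]
Apply Theorem \ref{thm:siegel} to the $H$-component of $z$, and then reduce the $N_Q$-component modulo $N_Q(\Q)$. This gives $z=\gamma ut\omega$ with $\gamma\in Q'(\Q)$, $u\in\Omega_N$, $\omega\in\Omega_H$, and $t=\tor(1,y_2,\dots,y_r)$ with all $y_l\geq1$. The $H$-component of $z$ is a bounded element times $\tor(1,y,\dots,y)$, so $\|t\|\ll y^{-\kappa}$ by Lemma \ref{lem:norm}. As $t_s$ commutes with $\omega$, we can take
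\[
x'=u_f\omega_fx_0,\qquad g'=u_\infty t\,t_s\,\omega_\infty.
\]
By compactness there is $c_1\in(0,1]$, depending only on $\Omega_H$ and $\Omega_N$, with $\im(\omega_\infty\cdot i1_J)\geq c_11_J$ and $c_1\bar u_\infty\cdot1_J\leq1_J$. Then
\[
\im(g'\cdot i1_J)\geq c_1\bar u_\infty t\,t_s\cdot1_J\geq c_1\bar u_\infty t_s\cdot1_J=:Y.
\]
We have $Y\leq1_J$ because $s\leq1$, and $\det(Y)=c_1^rs$ because $\bar u_\infty$ is unipotent. Take $c=c_1^r$.
\end{proof}

\section{Hecke bound}\label{sec:hecke}
We now bound the Fourier coefficients of $\varphi_m$, uniformly in $m$.

Choose a lattice $\Lambda\subseteq J(\Q)$ such that $n(\Lambda)_f\,x\subseteq xU$ for all $x\in X_1$. By (P), $a_T$ vanishes on $X_1$ unless $T$ lies in the dual lattice $\Lambda^\vee$.

\begin{definition}
For rational $m\geq0$, let $\Y_m=\{Y\in J(\R):0<Y\leq1_J,\ \det(Y)=c/(1+m)\}$ and
\[
\mu_m=\sup_{x\in X_1,\ Y\in\Y_m}\ \sum_{(S,e)=m}\|a_S(x)\|\,e^{-2\pi(S,Y)}.
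\]
\end{definition}

The set $\Y_m$ is a compact subset of the open cone, so $\mu_m$ is finite by Lemma \ref{lem:extend}. It is zero unless $m$ lies in the discrete group $(\Lambda^\vee,e)$.

\begin{theorem}[Hecke bound]\label{thm:hecke}
For $x\in X_1$ and $T\geq0$, one has $\|a_T(x)\|\ll\delta(T)^\kappa\mu_{(T,e)}$.
\end{theorem}
\begin{proof}
We may assume $T\in\Lambda^\vee$. Put $m=(T,e)$, $s=1/(1+m)$ and $y=1/\delta(T)$, so that $y\leq s\leq1$. The element $Y_0=se+y(1_J-e)$ satisfies $(T,Y_0)\leq sm+y\tr(T)\leq2$. Now $a_T(x)$ is a Fourier coefficient of the $\Lambda$-periodic function $F(Z)=\sum_{(S,e)=m}a_S(x)e^{2\pi i(S,Z)}$. Hence
\[
\|a_T(x)\|\leq e^{4\pi}\sup_v\|F(v+iY_0)\|,
\]
where $v$ runs over a compact fundamental domain for $\Lambda$.

Let $g=n(v)\tor(s,y,\dots,y)$, so that $g\cdot i1_J=v+iY_0$, and take $x'$, $g'$ and $Y\in\Y_m$ from Proposition \ref{prop:Q}. By Lemma \ref{lem:extend}, $\varphi_m(xg)=\varphi_m(x'g')$. That is,
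\[
F(v+iY_0)=\rho(j(g,i1_J))\,\rho(j(g',i1_J))^{-1}\sum_{(S,e)=m}a_S(x')e^{2\pi i(S,\,g'\cdot i1_J)}.
\]
By \eqref{eqn:poly}, the two automorphy factors have norm $\ll\delta(T)^\kappa$. The sum has norm at most $\mu_m$, because $\im(g'\cdot i1_J)\geq Y$ and only $S\geq0$ occur.
\end{proof}

\section{Automatic convergence}\label{sec:conv}
It remains to combine the Hecke bound with Hermite's inequality.

\begin{theorem}\label{thm:growth}
There is $A>0$ for which $\mu_m/(1+m)^A$ is bounded.
\end{theorem}
\begin{proof}
Let $x\in X_1$ and $S\geq0$, and take $\gamma$ from Proposition \ref{prop:P}. By (P) there is $x'\in X_0$ with $\|a_S(x)\|=\|\rho(\gamma)a_{S\cdot\gamma}(x')\|$. Both $\|\rho(\gamma)\|$ and $\delta(S\cdot\gamma)$ are $\ll\delta(S)^\kappa$. Apply Theorem \ref{thm:hecke} to whichever of $a_S(x)$ and $a_{S\cdot\gamma}(x')$ has the smaller index, and call that index $k$. We obtain
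\begin{equation}\label{eqn:key}
\|a_S(x)\|\ll\delta(S)^\kappa\mu_k,\qquad 0\leq k\leq(S,e),\qquad 1+k\ll\delta(S)^{1/r}.
\end{equation}
The constants are uniform in $x$, since $X_1/U$ is finite. Now fix this value of $\kappa$, and put $A=2(\kappa+d+2)$.

Given $N\geq0$, let $B$ be the maximum of $\mu_k/(1+k)^A$ over $0\leq k\leq N$, and let $m$ be an index at which it is attained. For $x\in X_1$ and $(S,e)=m$, the index $k$ in \eqref{eqn:key} is at most $N$. So
\[
\|a_S(x)\|\ll B\,\delta(S)^{\kappa+A/r}.
\]
Insert this into the definition of $\mu_m$ and apply Lemma \ref{lem:sum}. As $r\geq2$, the result is
\[
B(1+m)^A=\mu_m\leq CB(1+m)^{\kappa+A/r+d+1}\leq CB(1+m)^{A-1},
\]
where $C$ does not depend on $N$ or $m$. Thus $B=0$ or $1+m\leq C$. In either case $B\leq\max_{0\leq k\leq C}\mu_k$, and this finite bound is independent of $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
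The map is linear, and it is injective because $G(\A)=G(\Q)(X\times G(\R))$. We show that $(a_T)_T$ is in its image.

Theorems \ref{thm:hecke} and \ref{thm:growth} give $\|a_T(x)\|=O(\delta(T)^{b})$ on $X_1$, for some $b$. By Proposition \ref{prop:P}, $G(\A_f)=N_P(\A_f)M_P(\Q)X_0$. So (P) shows that, for every $x\in G(\A_f)$, the $a_T(x)$ are supported on a lattice and are $O_x(\delta(T)^b)$. By Lemma \ref{lem:sum} and \eqref{eqn:poly}, the series
\[
\varphi=\sum_TW_T=\sum_m\varphi_m
\]
converges absolutely and locally uniformly, and has moderate growth. It is right $U$-invariant and holomorphic of weight $\rho$, and hence is finite under $K$ and under the center of the enveloping algebra. It is left $P(\Q)$-invariant by \eqref{eqn:Pinv} and left $Q'(\Q)$-invariant by Lemma \ref{lem:extend}. These two groups generate $G(\Q)$, by section \ref{subsec:action}. Therefore $\varphi\in M_\rho(U)$, and its Fourier coefficients are the $a_T$.
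\end{proof}

\end{document}
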